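# RANDOM ORIENTED TREES: A SHORT PROOF OF THE TREE–FOREST DICHOTOMY

Claude

*Autonomous unpublished manuscript*

Let the vertices of $\mathbb{Z}^d$ be open independently with probability $p$, and join each open vertex to a nearest open vertex one level below it, breaking ties at random. Gangopadhyay, Roy and Sarkar proved that this graph is almost surely one tree when $d=2,3$ and has infinitely many trees when $d\ge 4$. We give a short, self-contained proof. In every dimension, we show that the probability that two paths merge lies between $p$ and $p^{-2}$ times the probability that two independent paths meet. The dichotomy then follows from the recurrence or transience of an ordinary random walk.

## 1. Introduction.

Random lattice models of river networks go back to Leopold and Langbein (1962), Scheidegger (1967) and Howard (1971). In the version of Howard's model studied by Gangopadhyay, Roy and Sarkar (2004), the water sources form a random subset of $\mathbb{Z}^d$, and each source drains into a nearest source on the next level down. Their main theorem (Theorem 2.1 below) says that all streams merge if $d\le 3$, whereas infinitely many separate networks form if $d\ge 4$. This theorem is our subject. We do not revisit their results on bi-infinite paths or their central limit theorems.

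A single stream is a random walk. The difficulty is that two streams choose among the same sources, so they are dependent at every distance. The original proof deals with this in three ways. For $d=2$ it uses a martingale. For $d=3$ it uses a Lyapunov function, with a third-order expansion and three moment estimates. For $d\ge4$ it uses a coupling over a sequence of scales, together with hitting probability asymptotics, the Berry–Esseen bound and ergodicity. This scheme has been adapted to models with more dependence by Athreya, Roy and Sarkar (2008), Roy, Saha and Sarkar (2016) and Parvaneh, Parvardeh and Roy (2020). Lyapunov functions also underlie the coalescence proof of Garcia-Sanchez (2025) for the directed spanning forest.

Shorter arguments are known when the dependence is weaker. Baccelli and Khezeli (2026) determine the number of trees from the intersections of independent paths, for forests whose outgoing edges are chosen independently. The closest precedent for our proof is the treatment of Poisson trees by Ferrari, Landim and Thorisson (2004). There two paths move independently until they come within a fixed distance, and each such approach gives them a chance to merge. The present model has no fixed range of interaction.

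We replace the fixed distance by a random set. A stream finds its next source by inspecting vertices one at a time until it sees an open one. Two streams behave like independent ones until they inspect a common vertex. A vertex inspected by both is open with probability $p$, and in that case *both streams move to it*. So the event that destroys independence also produces a merger with probability at least $p$, however far apart the streams are, and we never have to estimate how likely that event is. The result is a comparison with independent streams (Theorem 2.2) that serves all dimensions at once.

Several ingredients are borrowed. Coupling with independent walks until the search regions overlap is the idea of Section 3.3 of Gangopadhyay, Roy and Sarkar (2004), where the regions are whole $L_1$-balls. The use of repeated attempts in low dimensions, and of a union bound over distant starting points in high dimensions, follows Ferrari, Landim and Thorisson (2004). That the decision to inspect a vertex is independent of its state is the observation behind the identity of Wald (1944). What appears to be new is Lemma 4.1(b) and the two-sided comparison it yields.

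Section 2 defines the model and states the two theorems. Section 3 derives the dichotomy from the comparison, and Section 4 proves the comparison.

## 2. The model and statement of results.

Fix $d\ge2$ and $0<p<1$. The *level* of $u=(u(1),\dots,u(d))\in\mathbb{Z}^d$ is $u(d)$. Let $\{\omega(u):u\in\mathbb{Z}^d\}$ be i.i.d. Bernoulli$(p)$ variables. Call $u$ *open* if $\omega(u)=1$ and *closed* otherwise. Independently of $\omega$, let $\{U_{u,w}:w(d)=u(d)-1\}$ be i.i.d. uniform variables on $(0,1]$.

The *list* of $u$ consists of all vertices $w$ of level $u(d)-1$, arranged by increasing $\|w-u\|_1$, with ties broken by increasing $U_{u,w}$. Define
$$h(u):=\text{the first open vertex in the list of }u.$$
Almost surely $h(u)$ is well defined for every $u$, whether open or closed. It is chosen uniformly among the nearest open vertices one level below $u$. The graph $\mathcal{G}$ has the open vertices as its vertex set and has the edges $\langle u,h(u)\rangle$, $u$ open. The *stream* from $u$ is the sequence $u,h(u),h^2(u),\dots$.

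The graph $\mathcal{G}$ is a forest, since a highest vertex of a cycle would have two edges leading down. Two open vertices lie in the same tree if and only if their streams share a vertex. Indeed, sharing a vertex is an equivalence relation that implies connection and holds for the two ends of every edge.

**THEOREM 2.1** [Gangopadhyay, Roy and Sarkar (2004)]. *Let $0<p<1$. Almost surely, $\mathcal{G}$ is a single tree if $d\in\{2,3\}$, and $\mathcal{G}$ has infinitely many trees if $d\ge4$.*

Let $(\omega',U')$ be an independent copy of $(\omega,U)$, and let $h'$ be the map built from it. For distinct vertices $u,v$ on the same level, put
$$T=T(u,v):=\inf\{n\ge1:h^n(u)=h^n(v)\},$$
$$T'=T'(u,v):=\inf\{n\ge1:h^n(u)=(h')^n(v)\},$$
with $\inf\varnothing=\infty$. Thus $T$ is the merging time of two streams of the model, and $T'$ is the meeting time of two independent streams.

**THEOREM 2.2.** *For every $d\ge2$, all distinct $u,v$ on the same level and every $n\ge1$,*
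$$p\,\mathbb{P}(T'\le n)\;\le\;\mathbb{P}(T\le n)\;\le\;p^{-2}\,\mathbb{P}(T'\le n).$$

Letting $n\to\infty$ gives
$$p\,\mathbb{P}(T'<\infty)\;\le\;\mathbb{P}(T<\infty)\;\le\;p^{-2}\,\mathbb{P}(T'<\infty).\tag{1}$$

We shall use the following *Markov property*. Steps taken from level $t$ involve only the states of the vertices of level $t-1$ and the lists of the vertices of level $t$. These data are independent for different $t$. Hence, given the data used in their first $n$ steps, two streams started on a common level continue like two streams started afresh from their current positions. This holds both for $(h^n(u),h^n(v))$ and for $(h^n(u),(h')^n(v))$.

## 3. Proof of Theorem 2.1.

In this section we assume Theorem 2.2. The only other ingredient is a classical fact about random walks with i.i.d. steps [see Chung and Fuchs (1951) or Spitzer (1964)], whose proof we include.

**LEMMA 3.1.** *If $d\in\{2,3\}$, then $\mathbb{P}(T'(u,v)<\infty)=1$. If $d\ge4$, then $\mathbb{P}(T'(u,v)<\infty)\to0$ as $\|u-v\|_1\to\infty$.*

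PROOF. Put $m:=d-1$, and let $X\in\mathbb{Z}^m$ consist of the first $m$ coordinates of $h(0)$. Every value of $X$ has positive probability. Also $X$ has a finite second moment, because $\mathbb{P}(\|X\|_1>r)\le(1-p)^r$ for $r=1,2,\dots$.

Regard $z:=v-u$ as a nonzero point of $\mathbb{Z}^m$. Then $T'$ is the hitting time of $z$ by an irreducible random walk $S_n$ started at $0$, whose steps are distributed as $\zeta:=X-X'$, with $X'$ an independent copy of $X$. The characteristic function of $\zeta$ is $\phi(\theta)=|\mathbb{E}e^{i\theta\cdot X}|^2\in[0,1]$. For some constants $c,C>0$,
$$c\|\theta\|_2^2\;\le\;1-\phi(\theta)=\mathbb{E}[1-\cos(\theta\cdot\zeta)]\;\le\;C\|\theta\|_2^2,\qquad\theta\in[-\pi,\pi]^m.$$
The upper bound follows from $1-\cos s\le s^2/2$. For the lower bound, keep only the terms in which $\zeta$ is a unit coordinate vector and use $1-\cos s\ge2s^2/\pi^2$ for $|s|\le\pi$. Therefore $1/(1-\phi)$ is integrable on $[-\pi,\pi]^m$ if and only if $m\ge3$.

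By Fourier inversion,
$$g(x):=\sum_{n\ge0}\mathbb{P}(S_n=x)=\frac1{(2\pi)^m}\int_{[-\pi,\pi]^m}\frac{\cos(\theta\cdot x)}{1-\phi(\theta)}\,d\theta.$$
This holds for $x=0$ by monotone convergence and, when $m\ge3$, for all $x$ by dominated convergence. If $m\le2$, then $g(0)=\infty$, so the walk is recurrent and hits $z$ almost surely. If $m\ge3$, then $\mathbb{P}(T'<\infty)\le g(z)$, which tends to $0$ as $\|z\|_1\to\infty$ by the Riemann–Lebesgue lemma. □

### 3.1. $d=2$ and $d=3$.

By (1) and Lemma 3.1, $\mathbb{P}(T=\infty)\le1-p$ for every pair of distinct vertices on a common level. Applying this bound to the positions at time $n$, the Markov property gives
$$\mathbb{P}(T=\infty)\le(1-p)\,\mathbb{P}(T>n).$$
Letting $n\to\infty$, we obtain $\mathbb{P}(T=\infty)\le(1-p)\,\mathbb{P}(T=\infty)$, so $T<\infty$ almost surely.

There are only countably many pairs, so almost surely any two streams starting on a common level merge. For vertices on different levels, first follow the higher stream down to the level of the other vertex. Hence $\mathcal{G}$ is a single tree.

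### 3.2. $d\ge4$.

Fix $k\ge2$. For an integer $r\ge1$, let $u_i:=(ir,0,\dots,0)$, $1\le i\le k$. If no two of the streams from these vertices merge, then the open vertices $h(u_1),\dots,h(u_k)$ lie in different trees. Thus, by (1),
$$\mathbb{P}(\mathcal{G}\text{ has fewer than }k\text{ trees})\le p^{-2}\sum_{i<j}\mathbb{P}\big(T'(u_i,u_j)<\infty\big).$$
The left side does not depend on $r$, and by Lemma 3.1 the right side tends to $0$ as $r\to\infty$. The left side therefore vanishes for every $k$, and $\mathcal{G}$ has infinitely many trees almost surely. □

## 4. Comparison with independent streams.

It remains to prove Theorem 2.2. Let $I(x)$ be the finite set of vertices in the list of $x$ up to and including $h(x)$. We call these the vertices *inspected* by $x$. Define $I'(x)$ in the same way from $(\omega',U')$.

**LEMMA 4.1.** *Let $x\ne y$ be vertices on the same level.*

(a) *For all vertices $a,b$,*
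$$\mathbb{P}\big(h(x)=a,\;h(y)=b,\;I(x)\cap I(y)=\varnothing\big)=\mathbb{P}\big(h(x)=a,\;h'(y)=b,\;I(x)\cap I'(y)=\varnothing\big).$$

(b) *We have*
$$\mathbb{P}\big(h(x)=h(y)\big)\ge p\,\mathbb{P}\big(I(x)\cap I(y)\ne\varnothing\big),$$
$$\mathbb{P}\big(h(x)=h'(y)\big)\ge p^2\,\mathbb{P}\big(I(x)\cap I'(y)\ne\varnothing\big).$$

PROOF. (a) Let $A$ be a finite set containing $a$. The event $\{I(x)=A,\ h(x)=a\}$ says that $A$ is an initial segment of the list of $x$ ending at $a$, and that $a$ is the only open vertex of $A$. It depends only on the list of $x$ and the states of the vertices in $A$.

If $B\ni b$ is finite and disjoint from $A$, this event is therefore independent of $\{I(y)=B,\ h(y)=b\}$. It is also independent of $\{I'(y)=B,\ h'(y)=b\}$, which has the same probability. Summing over all disjoint finite sets $A\ni a$ and $B\ni b$ gives (a).

(b) A vertex $w$ on the level below $x$ belongs to $I(x)$ exactly when all vertices before it in the list of $x$ are closed. This condition does not involve $\omega(w)$. Moreover, $h(x)=w$ exactly when $w\in I(x)$ and $w$ is open. The same statements hold for $y$, and for the independent copy. Hence
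$$\mathbb{P}\big(h(x)=h(y)=w\big)=p\,\mathbb{P}\big(w\in I(x)\cap I(y)\big),$$
$$\mathbb{P}\big(h(x)=h'(y)=w\big)=p^2\,\mathbb{P}\big(w\in I(x)\cap I'(y)\big).$$
Sum over $w$ and use the union bound. □

PROOF OF THEOREM 2.2. Consider the first step at which the two streams inspect a common vertex:
$$\tau:=\inf\{n\ge1:I(h^{n-1}(u))\cap I(h^{n-1}(v))\ne\varnothing\},$$
$$\tau':=\inf\{n\ge1:I(h^{n-1}(u))\cap I'((h')^{n-1}(v))\ne\varnothing\}.$$
A vertex at which the streams meet is inspected by both, so $\tau\le T$ and $\tau'\le T'$. In particular, the two streams occupy distinct vertices at all times before $\tau$ (respectively, $\tau'$).

By the Markov property and Lemma 4.1(a), the two quantities
$$\mathbb{P}\big(\tau>n,\;h^n(u)=a,\;h^n(v)=b\big)\quad\text{and}\quad\mathbb{P}\big(\tau'>n,\;h^n(u)=a,\;(h')^n(v)=b\big),$$
as functions of $(a,b)$, satisfy the same recursion in $n$. They agree at $n=0$, and hence for all $n$. Summing over $a$ and $b$ shows that
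$$\tau\text{ and }\tau'\text{ have the same distribution.}\tag{2}$$

Next, the event $\{\tau\ge j\}$ is determined by the data used in the first $j-1$ steps. On this event the streams are then at distinct vertices $x$ and $y$. We have $\tau=j$ if and only if $I(x)\cap I(y)\ne\varnothing$, and $T=j$ if and only if $h(x)=h(y)$. The Markov property and Lemma 4.1(b) thus give the first inequality below, and the second follows in the same way:
$$\mathbb{P}(T=j)\ge p\,\mathbb{P}(\tau=j),\qquad\mathbb{P}(T'=j)\ge p^2\,\mathbb{P}(\tau'=j).$$

Sum over $j\le n$. Since $\tau\le T$ and $\tau'\le T'$, we get
$$p\,\mathbb{P}(\tau\le n)\le\mathbb{P}(T\le n)\le\mathbb{P}(\tau\le n),$$
$$p^2\,\mathbb{P}(\tau'\le n)\le\mathbb{P}(T'\le n)\le\mathbb{P}(\tau'\le n).$$
By (2), $\mathbb{P}(\tau\le n)=\mathbb{P}(\tau'\le n)$, and the theorem follows. □

**REMARK 4.1.** For $d\ge4$ we have $\mathbb{P}(T'<\infty)=g(z)/g(0)$, in the notation of Lemma 3.1. So (1) determines the probability that two streams merge up to constant factors:
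$$p\,\frac{g(z)}{g(0)}\le\mathbb{P}(T<\infty)\le p^{-2}\,\frac{g(z)}{g(0)}.$$

**REMARK 4.2.** The proof of Theorem 2.2 uses no geometry. It applies whenever each vertex carries a random enumeration of the level below it, these lists being independent of one another and of $\omega$. If in addition the law of the lists is translation invariant and $\mathbb{E}\|X\|_2^2<\infty$, then Section 3 applies unchanged and Theorem 2.1 holds. For example, the $L_1$ norm may be replaced by any other norm.
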